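\documentclass[floatfix,nofootinbib,showpacs,showkeys]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Does the Sun Send Us Both $\nu_\mu$ and $\nu_\tau$?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Solar neutrino experiments measure only the sum of the $\nu_\mu$ and
$\nu_\tau$ fluxes. We prove an inequality that bounds each of the two from
below, for any solar model, any conversion mechanism and any number of
sterile neutrinos. It requires only that the oscillations due to the
atmospheric mass splitting be averaged at the detector, involves only the
third column of the mixing matrix, and is optimal. For three neutrinos, the
final SNO results then imply that the $^8\mathrm{B}$ fluxes of $\nu_\mu$ and
of $\nu_\tau$ each exceed
$0.88\times10^6\,\mathrm{cm}^{-2}\,\mathrm{s}^{-1}$, that the
$\nu_e\to\nu_\mu$ and $\nu_e\to\nu_\tau$ probabilities at 10 MeV each exceed
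0.19, and that $\nu_\mu$'s make up between 30\% and 70\% of the non-electron
flux. Each statement holds at 99\% CL. We also give limits for
$^7\mathrm{Be}$ and $pp$ neutrinos, and we find how large a sterile flux
would be needed for one of the two flavors to be absent.
\end{abstract}
\pacs{26.65.+t, 14.60.Pq, 14.60.St}
\keywords{Solar Neutrinos, Neutrino Mixing, Model-Independent Limits}
\maketitle

The comparison of the first SNO rate \cite{SNO01} with that of
Super-Kamiokande \cite{SK01} revealed active non-electron neutrinos in the
solar flux. From those data Giunti \cite{Giunti} obtained a
model-independent 99\% CL lower limit on the sum of the $\nu_\mu$ and
$\nu_\tau$ fluxes, equal to $0.17\,\Phi_{\mathrm{SSM}}$, where
$\Phi_{\mathrm{SSM}}=5.05\times10^6\,\mathrm{cm}^{-2}\,\mathrm{s}^{-1}$ is the
$^8\mathrm{B}$ flux of the BP2000 Standard Solar Model \cite{BP2000}. The SNO
neutral-current measurements \cite{SNO02,SNO13} have since fixed this sum at
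about $0.7\,\Phi_{\mathrm{SSM}}$.

These results establish the presence of $\nu_\mu$ \emph{or} $\nu_\tau$. At
solar energies the cross sections of the two flavors differ only through
radiative corrections \cite{BrdarXu,MishraStrigari}. An analysis of Borexino
data based on this difference found that either flux may vanish, and that
separating them would take about 3000 times the present exposure
\cite{Kelly}. Ten years of Hyper-Kamiokande, DUNE, JUNO and THEIA are
expected, in the most favorable configuration, to give the $\nu_\mu$ share of
the non-electron flux with a $1\sigma$ uncertainty of 0.15 \cite{BrdarXu}.

Here we derive lower limits on the fluxes of $\nu_\mu$ \emph{and} $\nu_\tau$,
with no hypothesis on what happens to neutrinos in the Sun. The limits are
indirect: they combine the solar data with the flavor content of $\nu_3$,
which is measured on Earth. Standard detection cross sections are assumed
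throughout.

The closest earlier arguments start from the fact that neutrinos from a
distant source arrive as an incoherent mixture of mass eigenstates
\cite{Dighe}. De Holanda \cite{Holanda} used it to constrain the fractions of
$\nu_1$, $\nu_2$ and $\nu_3$ in the solar flux independently of the conversion
mechanism. The authors of Ref.~\cite{BBW} used it to delimit the flavor
composition of astrophysical neutrinos (see Ref.~\cite{Ahlers} for unitarity
bounds with sterile neutrinos). In such a mixture of three neutrinos the
fraction of flavor $\alpha$ is at least $\min_k|U_{\alpha k}|^2$, where $U$ is
the mixing matrix. For $\alpha=\mu,\tau$ this number depends on all the
mixing parameters and can be as small as about 0.06. It is also well known
that the two fluxes are equal in the limit of $\mu$--$\tau$ symmetry (see
Ref.~\cite{XingZhao}). We keep only one part of the incoherence hypothesis,
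allow any number of neutrinos, and determine exactly how unequal the two
fluxes can be.

Let us consider $N\geq3$ flavors, of which $N-3$ are sterile. The flux at the
detector is described by a positive semidefinite $N\times N$ matrix $\rho$,
the density matrix normalized to the total flux. Its diagonal elements in the
flavor basis are the fluxes $\Phi_\alpha$. We call $\Phi_s$ the total sterile
flux and write
\begin{equation}
\Phi_{\mu\tau}\equiv\Phi_\mu+\Phi_\tau\,,\qquad
\Phi_a\equiv\Phi_e+\Phi_{\mu\tau}\,,\qquad
p\equiv\Phi_e/\Phi_a\,.
\end{equation}
Let $u$ be the unit vector of flavor components of $\nu_3$, the state
separated from $\nu_1$ and $\nu_2$ by the atmospheric splitting in either mass
ordering. A rephasing of the flavor states, which does not change the fluxes,
makes $u_\alpha=|U_{\alpha3}|$. Our only hypothesis on $\rho$ is that $\nu_3$
does not interfere with the other mass eigenstates, $\rho_{k3}=0$ for
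$k\neq3$. Equivalently,
\begin{equation}
\rho\,u=F\,u\,,
\label{hyp}
\end{equation}
where $F\geq0$ is the unknown flux of $\nu_3$. The other states may have any
populations and any degree of mutual coherence. Being linear in $\rho$,
Eq.~(\ref{hyp}) is preserved by averages over time and over any non-negative
response function.

This hypothesis is mild, because it follows from vacuum propagation over a
short final part of the path. At a neutrino energy $E=10\,\mathrm{MeV}$ the
elements $\rho_{k3}$ oscillate with a length
$4\pi E/|\Delta m^2_{3k}|\simeq10\,\mathrm{km}$. For any incoming state, a
uniform spread $\Delta L$ of distances multiplies them by a factor of modulus
at most $\epsilon=4E/(\Delta L\min_{k\neq3}|\Delta m^2_{3k}|)$. The Sun--Earth
distance typically changes by more than $10^4\,\mathrm{km}$ in a day. With
this $\Delta L$, $E\leq15\,\mathrm{MeV}$ and
$|\Delta m^2_{3k}|\geq2.4\times10^{-3}\,\mathrm{eV}^2$, one has
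$\epsilon<5\times10^{-4}$, which we neglect.\footnote{
Positivity gives
$\sum_{k\neq3}|\rho_{k3}|^2\leq\epsilon^2\rho_{33}\sum_{k\neq3}\rho_{kk}
\leq(\epsilon\,\mathrm{Tr}\rho)^2/4$, so the residual interference changes
each $\Phi_\alpha$ by at most $\epsilon\,\mathrm{Tr}\rho/2$. We also neglect
the effect on $\nu_3$ of the matter potential $V$ of the Earth, which for
three neutrinos is of order $2EV|U_{e3}|/|\Delta m^2_{31}|\lesssim10^{-3}$.}

Calling $\eta\equiv\sum_s u_s^2$ the sterile content of $\nu_3$, we define
\begin{equation}
\kappa\equiv\sqrt{u_\mu^2+u_\tau^2}\,,\qquad
D\equiv u_e\sqrt{\Phi_e}+\sqrt{\eta\,\Phi_s}\,,\qquad
\sin\vartheta\equiv\frac{\min(u_\mu,u_\tau)}{\kappa}\,,
\label{defs}
\end{equation}
with $0\leq\vartheta\leq\pi/4$. Our main result is that, whenever
\begin{equation}
D<\min(u_\mu,u_\tau)\,\sqrt{\Phi_{\mu\tau}}\,,
\label{cond}
\end{equation}
the two fluxes satisfy
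\begin{equation}
\min(\Phi_\mu,\Phi_\tau)\geq\Phi_{\mu\tau}\,\sin^2(\vartheta-\varphi)>0\,,
\qquad
\varphi\equiv\arcsin\frac{D}{\kappa\sqrt{\Phi_{\mu\tau}}}\,.
\label{main}
\end{equation}
Condition (\ref{cond}) is the statement that $\varphi<\vartheta$.

To prove Eq.~(\ref{main}), let $Q=1-uu^\dagger$. By Eq.~(\ref{hyp}), the matrix
\begin{equation}
\rho_\perp\equiv\rho-F\,uu^\dagger=Q\rho\,Q
\end{equation}
is positive semidefinite and annihilates $u$. Therefore the columns
$w_\alpha$ of its Hermitian square root, with lengths
$v_\alpha\equiv\|w_\alpha\|$, obey
\begin{equation}
\sum_\alpha u_\alpha w_\alpha=0\,,\qquad
\Phi_\alpha=F u_\alpha^2+v_\alpha^2\,.
\label{polygon}
\end{equation}
The triangle and Cauchy--Schwarz inequalities, together with
$v_\alpha^2\leq\Phi_\alpha$, give
\begin{equation}
|u_\mu v_\mu-u_\tau v_\tau|
\leq\|u_\mu w_\mu+u_\tau w_\tau\|
=\Big\|u_e w_e+\sum_s u_s w_s\Big\|
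\leq u_e v_e+\Big(\eta\sum_s v_s^2\Big)^{1/2}
\leq D\,.
\label{triangle}
\end{equation}
This says that the point $(v_\mu,v_\tau)$ of the plane lies within a distance
$D/\kappa$ of the line spanned by $(u_\tau,u_\mu)$. Let
$\lambda\,(u_\tau,u_\mu)$ be its orthogonal projection on that line, and
consider the two vectors
\begin{align}
y&\equiv\Big(\sqrt{Fu_\mu^2+v_\mu^2}\,,\ \sqrt{Fu_\tau^2+v_\tau^2}\Big)
=\big(\sqrt{\Phi_\mu}\,,\ \sqrt{\Phi_\tau}\big)\,,
\\
z&\equiv\Big(\sqrt{Fu_\mu^2+\lambda^2u_\tau^2}\,,\
\sqrt{Fu_\tau^2+\lambda^2u_\mu^2}\Big)\,.
\end{align}
For $a\geq0$ one has $|\sqrt{a+x^2}-\sqrt{a+x'^2}|\leq|x-x'|$. Applying this
to both components, we get
\begin{equation}
|y-z|\leq D/\kappa=|y|\sin\varphi\,.
\end{equation}
Thus $z\neq0$, and the angle between $y$ and $z$ is at most $\varphi$.
Moreover, $|z|^2=(F+\lambda^2)\kappa^2$, and the square of each component of
$z$ is at least
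\begin{equation}
(F+\lambda^2)\min(u_\mu^2,u_\tau^2)=|z|^2\sin^2\vartheta\,.
\end{equation}
Hence $z$ makes an angle of at least $\vartheta$ with both coordinate axes, and
$y$ makes an angle of at least $\vartheta-\varphi$ with both. This is
Eq.~(\ref{main}).

The bound is attained for all values of $u$, $\Phi_e$, $\Phi_{\mu\tau}$ and
$\Phi_s$ that satisfy Eq.~(\ref{cond}). Suppose that $u_\mu\leq u_\tau$
(otherwise exchange $\mu$ and $\tau$), so that $u_\mu=\kappa\sin\vartheta$ and
$u_\tau=\kappa\cos\vartheta$. Take $\rho=\psi\psi^\dagger$ with\footnote{
For $\eta=0$ the sterile part of $\psi$ is any vector of length
$\sqrt{\Phi_s}$.}
\begin{equation}
\psi_e=-\sqrt{\Phi_e}\,,\quad
\psi_\mu=\sqrt{\Phi_{\mu\tau}}\cos(\vartheta-\varphi)\,,\quad
\psi_\tau=-\sqrt{\Phi_{\mu\tau}}\sin(\vartheta-\varphi)\,,\quad
\psi_s=-u_s\sqrt{\Phi_s/\eta}\,.
\end{equation}
Then $u^\dagger\psi=\kappa\sqrt{\Phi_{\mu\tau}}\sin\varphi-D=0$, so
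Eq.~(\ref{hyp}) holds with $F=0$, and Eq.~(\ref{main}) is an equality.

Let us apply the result first to three neutrinos. In the standard
parameterization $u_e=\sin\theta_{13}$, $\kappa=\cos\theta_{13}$ and
$\vartheta=\min(\theta_{23},\pi/2-\theta_{23})$. With
$t\equiv\tan^2\theta_{13}$, Eq.~(\ref{main}) becomes
\begin{equation}
\frac{\min(\Phi_\mu,\Phi_\tau)}{\Phi_a}\geq
\Big[\sin\vartheta\,\sqrt{1-(1+t)\,p}-\cos\vartheta\,\sqrt{t\,p}\,\Big]^2
\qquad\text{for}\qquad
p<\frac{\sin^2\vartheta}{\sin^2\vartheta+t}\,.
\label{three}
\end{equation}
This expression does not contain $\theta_{12}$, $\Delta m^2_{21}$ or the
CP-violating phase $\delta$. For the two angles that it does contain we take
the $3\sigma$ ranges of Ref.~\cite{NuFIT6}, in the fit that includes all the
atmospheric data. For both mass orderings they lie within
$0.435\leq\sin^2\theta_{23}\leq0.585$ and
$0.0203\leq\sin^2\theta_{13}\leq0.0241$, so that\footnote{
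The fit includes solar data, but these two angles are determined by reactor,
accelerator and atmospheric experiments. We treat their ranges as independent
of the solar data and as having their nominal coverage. The ranges of other
fits, such as the very recent one in Ref.~\cite{NuFIT7}, can be inserted in
Eq.~(\ref{three}) in the same way.}
\begin{equation}
\sin^2\vartheta\geq0.415\,,\qquad t\leq0.025\,.
\label{ranges}
\end{equation}
From the form (\ref{main}) one sees that the bound increases with $\vartheta$
and decreases with $t$ and $p$. Therefore, for $p<0.943$,
\begin{equation}
\min(\Phi_\mu,\Phi_\tau)\geq\Phi_a\,g(p)\,,\qquad
g(p)\equiv\Big[\sqrt{0.415\,(1-1.025\,p)}-\sqrt{0.014625\,p}\,\Big]^2\,.
\label{g}
\end{equation}
In particular, a flux that lacks either $\nu_\mu$ or $\nu_\tau$ must consist
of at least 94\% $\nu_e$'s.

This is enough to sharpen the conclusion of Ref.~\cite{Giunti} with the same
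solar data. When the SNO and Super-Kamiokande response functions are
equalized \cite{Villante,Fogli}, the normalized rates are
$R_{\mathrm{SNO}}=\Phi_e/\Phi_{\mathrm{SSM}}$ and
$R_{\mathrm{SK}}=(\Phi_e+0.152\,\Phi_{\mu\tau})/\Phi_{\mathrm{SSM}}$. Here the
fluxes are averaged over the common response and may have any energy
dependence. If one of the two flavors were absent, we would have
$\Phi_{\mu\tau}\leq(0.025/0.415)\,\Phi_e$, and hence
$R_{\mathrm{SK}}-1.0092\,R_{\mathrm{SNO}}\leq0$. The rates
$R_{\mathrm{SNO}}=0.347\pm0.029$ and $R_{\mathrm{SK}}=0.451\pm0.017$ used in
Ref.~\cite{Giunti} give
\begin{equation}
R_{\mathrm{SK}}-1.0092\,R_{\mathrm{SNO}}=0.101\pm0.034\,.
\label{old}
\end{equation}
Given Eq.~(\ref{ranges}), the $3.06\sigma$ evidence for at least one of the
two flavors becomes a $3.0\sigma$ evidence for each of them.

Much stronger limits follow from the combined analysis of the three SNO
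phases \cite{SNO13}, which gives
\begin{align}
\Phi_a^{\mathrm{exp}}&=\big(5.25\pm0.16\,{}^{+0.11}_{-0.13}\big)\times10^6\,
\mathrm{cm}^{-2}\,\mathrm{s}^{-1}\,,
\label{phia}
\\
p^{\mathrm{exp}}&=0.317\pm0.016\pm0.009\,.
\label{pexp}
\end{align}
The second number is the daytime $\nu_e$ fraction at $E=10\,\mathrm{MeV}$, and
our $^8\mathrm{B}$ limits refer to the same conditions.\footnote{
The SNO fit takes an undistorted $^8\mathrm{B}$ spectrum for the total active
flux and a quadratic function of energy for the daytime $\nu_e$ fraction. As
usual, we express a flux at a given energy as the total flux of an
undistorted spectrum with the same value at that energy.}
Combining statistical and systematic errors in quadrature, with the larger of
the asymmetric ones, the standard deviations are $\sigma_p=0.0184$ and
$\sigma_a=0.206\times10^6\,\mathrm{cm}^{-2}\,\mathrm{s}^{-1}$. The measured $p$
lies more than 30 standard deviations below 0.943.

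To attach a confidence level to the limits, we add the probabilities that
each input fails to cover its true value. The two $3\sigma$ ranges contribute
0.27\% each. For normally distributed errors, a one-sided limit at
$2.61\sigma$ on one solar quantity contributes less than 0.46\%. Any
consequence of the three statements has therefore a coverage of at least
99\%. Since Eq.~(\ref{g}) is itself one-sided, we would use a one-sided limit
whatever the data, and the undercoverage caused by a data-dependent choice of
interval \cite{FC} does not arise.

Consider first the quantity $Y\equiv\Phi_a\,g(p)$. We have $g(0.317)=0.2127$
and $g'(0.317)=-0.470$. In units of $10^6\,\mathrm{cm}^{-2}\,\mathrm{s}^{-1}$,
linear propagation of the errors gives
\begin{equation}
Y^{\mathrm{exp}}=1.117\,,\qquad
\sigma_Y\leq g\,\sigma_a+\Phi_a\,|g'|\,\sigma_p=0.0438+0.0454<0.090\,.
\end{equation}
The two terms are added linearly in order to allow for any correlation
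between the measurements (\ref{phia}) and (\ref{pexp}). Subtracting
$2.61\,\sigma_Y$, we obtain
\begin{equation}
\min(\Phi_\mu,\Phi_\tau)>0.88\times10^6\,\mathrm{cm}^{-2}\,\mathrm{s}^{-1}
>0.17\,\Phi_{\mathrm{SSM}}
\qquad(99\%\,\mathrm{CL})\,.
\label{flux}
\end{equation}
The limit found in Ref.~\cite{Giunti} for the sum of the two flavors thus
holds for each one separately.

Taking instead $p$ as the solar quantity, we have $p<0.365$ and
$g(0.365)=0.1906$. If no active neutrinos are lost, the ratios
$\Phi_\alpha/\Phi_a$ are the transition probabilities, and
\begin{equation}
P_{\nu_e\to\nu_\mu}>0.19\quad\text{and}\quad P_{\nu_e\to\nu_\tau}>0.19
\qquad(99\%\,\mathrm{CL})\,.
\label{prob}
\end{equation}
Since $g(p)/(1-p)$ is also a decreasing function, and $0.1906/0.635>0.30$,
\begin{equation}
0.30<\frac{\Phi_\mu}{\Phi_\mu+\Phi_\tau}<0.70
\qquad(99\%\,\mathrm{CL})\,.
\label{share}
\end{equation}
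The limit (\ref{prob}) is about three times the bound $\min_k|U_{\alpha k}|^2$
mentioned above. The interval (\ref{share}) is about half as wide as the 99\%
interval that corresponds to the projected direct measurement of
Ref.~\cite{BrdarXu}.

It is natural to ask how much is lost by ignoring the physics of the Sun and
the decoherence of $\nu_1$ and $\nu_2$. For $p=|U_{e2}|^2$ the right-hand side
of Eq.~(\ref{three}) is
$(\sin\vartheta\cos\theta_{12}-\cos\vartheta\sin\theta_{12}\sin\theta_{13})^2$.
This equals $|U_{\mu2}|^2$ for $\theta_{23}\geq\pi/4$ and $\delta=0$, and
$|U_{\tau2}|^2$ for $\theta_{23}\leq\pi/4$ and $\delta=\pi$. In these cases a
pure $\nu_2$ flux saturates the bound. Standard matter effects in the Sun
produce mostly $\nu_2$ at 10 MeV. Hence, without information on $\delta$, even
the full standard theory can do only slightly better.

Equation (\ref{g}) applies also at low energy, where the total flux has to be
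taken from a solar model. With high-metallicity fluxes and no sterile
neutrinos, Borexino finds $p=0.53\pm0.05$ for $^7\mathrm{Be}$ neutrinos and
$p=0.57\pm0.09$ for $pp$ neutrinos \cite{Borexino}. The $2.61\sigma$ upper
limits are 0.661 and 0.805, at which $g=0.0716$ and $0.0259$. Thus
\begin{equation}
\min\big(P_{\nu_e\to\nu_\mu},P_{\nu_e\to\nu_\tau}\big)>
\begin{cases}
0.07 & (^7\mathrm{Be})\\
0.025 & (pp)
\end{cases}
\qquad(99\%\,\mathrm{CL}\ \text{each})\,.
\label{low}
\end{equation}
The first limit excludes both of the vanishing probabilities allowed by the
$^7\mathrm{Be}$ analysis of Ref.~\cite{Kelly}.

We now allow for sterile neutrinos, in which case the flux produced in the
Sun may be much larger than $\Phi_a$. In Eq.~(\ref{main}) the sterile flux
appears only in the product $\eta\,\Phi_s$. If $\nu_3$ has no sterile
component, Eq.~(\ref{three}) therefore holds unchanged, for any number of
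sterile neutrinos and any value of the produced flux. The same is true of any
loss mechanism, such as invisible decay, after which the $3\times3$ active
block of $\rho$ satisfies Eq.~(\ref{hyp}). As long as the ranges
(\ref{ranges}) are unaffected, Eq.~(\ref{old}) applies to all these cases, and
Eqs.~(\ref{flux}) and (\ref{share}) apply to those in which the total active
spectrum is undistorted.

For $\eta>0$, one of the two flavors can be absent only if Eq.~(\ref{cond})
fails, that is, if
\begin{equation}
\sqrt{\eta\,\Phi_s/\Phi_a}\geq\min(u_\mu,u_\tau)\sqrt{1-p}-u_e\sqrt{p}\,.
\label{absent}
\end{equation}
A confidence level would require a joint fit of the active and sterile mixing
parameters (see Ref.~\cite{Blennow}), which we have not performed. As an
illustration we take
\begin{equation}
u_e^2\leq0.025\,,\qquad 0.42\leq u_\mu^2\leq0.575\,,\qquad
\eta\leq0.1\,,\qquad p\leq0.365\,,
\label{bench}
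\end{equation}
which imply $\kappa^2\geq0.875$, $\min(u_\mu^2,u_\tau^2)\geq0.30$ and
$\sin^2\vartheta\geq0.342$. The right-hand side of Eq.~(\ref{absent}) is then
larger than 0.34, and the absence of $\nu_\mu$ or of $\nu_\tau$ requires
$\Phi_s>1.1\,\Phi_a$.

The bound becomes much stronger if the additional mass eigenstates do not
interfere with $\nu_1$ and $\nu_2$ either, as happens unless they are nearly
degenerate with them. In this case $\rho=\rho_L+\rho_H$, where the positive
semidefinite matrices $\rho_L$ and $\rho_H$ are supported on the span of
$\nu_1,\nu_2,\nu_3$ and on its orthogonal complement, respectively. Let
\begin{equation}
d\equiv\sum_{\alpha=e,\mu,\tau}\,\sum_{k>3}|U_{\alpha k}|^2
=\sum_s\sum_{k\leq3}|U_{sk}|^2\,,
\end{equation}
where the equality follows from unitarity, and suppose that $d<1$. Then
Eqs.~(\ref{cond}) and (\ref{main}) hold with $\Phi_{\mu\tau}$ and $D$ replaced by
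\begin{equation}
\Phi'_{\mu\tau}\equiv\Phi_{\mu\tau}-\frac{d}{1-d}\,\Phi_s\,,\qquad
D'\equiv u_e\sqrt{\Phi_e}+\frac{d}{2}\sqrt{\frac{\Phi_a}{1-d}}\,,
\label{primed}
\end{equation}
provided that $\Phi'_{\mu\tau}>0$.

To see this, note that by the Cauchy--Schwarz inequality a normalized
combination of the states with $k>3$ has an active content of at most $d$, and
so a sterile content of at least $1-d$. The active flux in $\rho_H$ is
therefore at most $d\,\Phi_s/(1-d)$, and $\rho_L$ carries a $\nu_\mu$ plus
$\nu_\tau$ flux of at least $\Phi'_{\mu\tau}$. We now repeat the proof of
Eq.~(\ref{main}) for $\rho_L$, which satisfies Eq.~(\ref{hyp}). The matrix
$Q\rho_LQ$ is supported on the span of $\nu_1$ and $\nu_2$, where every
normalized state has a sterile content of at most $d-\eta$ and an active
content of at least $1-d$. It follows that
\begin{equation}
\eta\sum_s v_s^2\leq\frac{\eta\,(d-\eta)}{1-d}\,\Phi_a
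\leq\frac{d^2\,\Phi_a}{4\,(1-d)}\,,
\end{equation}
so Eq.~(\ref{triangle}) holds with $D'$ in place of $D$. The claim follows,
because the bound (\ref{main}) increases with $\Phi_{\mu\tau}$ at fixed $D$,
and $\rho_H$ can only add to $\Phi_\mu$ and $\Phi_\tau$.

For $d\leq0.1$ and the values (\ref{bench}), we have
$D'\leq0.1483\sqrt{\Phi_a}$ and $\Phi'_{\mu\tau}\geq0.635\,\Phi_a-\Phi_s/9$. If
at most half of the flux is sterile, then $\Phi'_{\mu\tau}\geq0.523\,\Phi_a$
and $\sin\varphi\leq0.22$, which give
$\min(\Phi_\mu,\Phi_\tau)>0.08\,\Phi_a$. One flavor can be absent only if
$\Phi'_{\mu\tau}\leq D'^2/0.30<0.074\,\Phi_a$, which requires
\begin{equation}
\Phi_s>5\,\Phi_a\,.
\label{five}
\end{equation}
The Sun would then have to produce more than six times the $^8\mathrm{B}$ flux
measured by SNO, far above the predictions of solar models. Some restriction
on $\Phi_s$ is unavoidable. For $N=4$, a flux $\Phi_a/d$ of the single mass
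eigenstate
$\sqrt{d}\,(\sqrt{p}\,\nu_e+\sqrt{1-p}\,\nu_\mu)+\sqrt{1-d}\,\nu_s$ reproduces
$\Phi_a$ and $p$ and contains no $\nu_\tau$. For $d=0.1$ it has
$\Phi_s=9\,\Phi_a$, so the threshold (\ref{five}) cannot be raised by as much
as a factor of two.

Finally, spin-flavor precession \cite{LimMarciano,Akhmedov} could turn part of
the flux into antineutrinos, a possibility also considered in
Ref.~\cite{Giunti}. After rephasing, their flux matrix $\bar\rho$ satisfies
Eq.~(\ref{hyp}) with the same vector $u$. Hence Eq.~(\ref{main}) holds for
$\bar\rho$ and for $\rho+\bar\rho$, and it constrains the muon and tau flavors
whether they are carried by neutrinos or by antineutrinos. For an incoherent
mixture of three mass eigenstates the antineutrino contribution is
negligible. Each $\bar\nu_k$ has a $\bar\nu_e$ content of at least
$|U_{e3}|^2>0.02$, so the KamLAND limit
$P_{\nu_e\to\bar\nu_e}<5.3\times10^{-5}$ (90\% CL, undistorted spectrum)
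\cite{KamLAND} restricts the probability of conversion into antineutrinos of
all flavors to less than $3\times10^{-3}$.

In conclusion, the averaging of the oscillations due to the atmospheric mass
splitting is enough to turn a measurement of the sum of the solar $\nu_\mu$
and $\nu_\tau$ fluxes into a lower limit on each of them. The inequality
(\ref{main}) that does so is valid for any number of neutrinos and is
optimal. With three neutrinos and the final SNO results, each of the two
$^8\mathrm{B}$ fluxes exceeds $0.88\times10^6\,\mathrm{cm}^{-2}\,\mathrm{s}^{-1}$
at 99\% CL, and each flavor accounts for at least 30\% of the non-electron
flux at the same confidence level. These limits do not depend on the solar
model, the conversion mechanism, $\theta_{12}$, $\Delta m^2_{21}$, $\delta$ or
the mass ordering. A future direct measurement in conflict with
Eq.~(\ref{three}) could not be explained by any change in the physics of the
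Sun, and would point to new physics in the mixing, in the propagation near
the Earth or in the detection of neutrinos.

\end{document}
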